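\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\LD}{\mathcal L_1(\mathbb D)}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}

\title[Elementary proofs of Besov--variation embeddings]
{Elementary proofs of the sharp embeddings between Besov spaces and shallow ReLU variation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 41A46, 42B25}
\keywords{Besov space, variation space, shallow neural network, ridge function, Poisson kernel}

\begin{document}

\begin{abstract}
Let $\LD$ be the variation space of shallow $\operatorname{ReLU}^k$ networks on a bounded domain $\Omega\subset\R^d$. We give short, self-contained proofs of the embeddings
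\[
B^{k+d/p}_{p,1}(\Omega)\hookrightarrow\LD\quad(0<p\le1),
\qquad
\LD\hookrightarrow B^{k+1}_{p,2}(\Omega)\quad(0<p<1)
\]
of Li and Wang, and of their sharpness. The first embedding comes from writing one reproducing kernel as an average of ridge functions. The second comes from Jensen's inequality and a telescoping sum. No maximal function, atomic decomposition, or singular integral is needed. The argument also shows that the fine index $1$ in the first embedding cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Error bounds for shallow neural networks are usually expressed through a variation norm, while the regularity of a target function is usually known in a Sobolev or Besov scale. Embedding theorems pass from one kind of information to the other. This paper shows that the sharp embeddings in the quasi-Banach range have elementary proofs.

Let $d,k\ge1$ be integers, let $\Omega\subset\R^d$ be a nonempty bounded open set, and fix $c>\sup_{x\in\Omega}|x|$. Put $\sigma_k(t):=\max\{t,0\}^k$ and $\Theta:=\Sph^{d-1}\times[-c,c]$. The dictionary $\mathbb D$ consists of the functions $\sigma_k(\omega\cdot x-b)$ with $(\omega,b)\in\Theta$. A finite signed Borel measure $\mu$ on $\Theta$ defines the infinite-width network
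\[
\mathcal N\mu(x):=\int_\Theta\sigma_k(\omega\cdot x-b)\dd\mu(\omega,b).
\]
The variation space $\LD$ consists of the restrictions of these networks to $\Omega$, normed by
\[
\|f\|_{\LD}:=\inf\{\|\mu\|_{\TV}:\ \mathcal N\mu=f\text{ on }\Omega\}.
\]
Its unit ball is the closed absolutely convex hull of $\mathbb D$ in $L^2(\Omega)$ \cite{SiegelXu}, but we use only the definition by measures.

Several earlier embeddings into $\LD$ rest on the Radon transform. For $k=1$, Ongie, Willett, Soudry, and Srebro \cite{Ongie} characterized the cost of a network on $\R^d$ by a Radon-domain seminorm, which they bounded by $\|(-\Delta)^{(d+1)/2}f\|_{L^1}$. Parhi and Nowak \cite{ParhiNowak} gave an $L^1$-Sobolev embedding of order $d+1$ on the ball. For general $k$, Mao, Siegel, and Xu \cite{MSX} proved $H^{k+(d+1)/2}\hookrightarrow\LD$ on the ball, and He and Tian \cite{HeTian} treated $L^p$-Sobolev spaces with $p>1$. The sharp embeddings for Besov spaces with $p\le1$ are due to Li and Wang \cite{LiWang}. Wang \cite{Wang} has since used the forward embedding to study finite-width rates.

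We prove both theorems of \cite{LiWang}. The principal one is the forward embedding.

\begin{theorem}\label{thm:forward}
Let $0<p\le1$, $0<q\le\infty$, and $s>0$. Then $B^s_{p,q}(\Omega)\hookrightarrow\LD$ if and only if
\begin{equation}\label{eq:range}
s>k+\frac dp,\qquad\text{or}\qquad s=k+\frac dp\ \text{ and }\ q\le1.
\end{equation}
\end{theorem}

Sufficiency is \cite[Theorem~1.1]{LiWang}, and the failure for $s<k+d/p$ is shown in \cite[Section~4.1]{LiWang}. The case $s=k+d/p$, $q>1$ is not decided there. It requires no extra work here. The second result is the converse embedding \cite[Theorem~1.2]{LiWang}.

\begin{theorem}\label{thm:converse}
Let $0<p<1$. Then $\LD\hookrightarrow B^{k+1}_{p,2}(\Omega)$. Moreover, there is a function in $\LD$ that lies in no space $B^{k+1}_{p,q}(\Omega)$ with $0<q<2$, and in no space $B^s_{p,q}(\Omega)$ with $s>k+1$ and $0<q\le\infty$.
\end{theorem}

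The forward proof in \cite{LiWang} cuts each Littlewood--Paley block into compactly supported atoms. It controls their coefficients by the Peetre maximal inequality, estimates the Radon profiles of all the atoms uniformly, and represents a polynomial remainder separately. We do not cut the block. It is already a superposition of translates of one dilated kernel, so one fixed univariate profile suffices. A cutoff in the ridge variable removes the polynomial remainder.

For the converse, we replace the vector-valued Calder\'on--Zygmund theorem used in \cite{LiWang} by the concavity of $t\mapsto t^p$. One trigonometric series, whose Littlewood--Paley blocks are known exactly, replaces the two families of counterexamples.

\begin{remark}
The following ideas are borrowed. Formula \eqref{eq:plane} is the classical plane-wave decomposition \cite{John}, and its combination with Taylor's formula appears in \cite{MSX,LiWang}. Lemma~\ref{lem:block} is a band-limited counterpart of the $L^1$ bound of \cite{Ongie}, for all $k$, and does not use the Radon characterization behind that bound. The reduction of the converse embedding to an estimate for measures, and the use of lacunary frequencies, follow \cite{LiWang}. The statement of Lemma~\ref{lem:measure} is also implicit in that paper. Our proof of it is a discrete variant of the classical argument based on $\Delta(u^p)=p(p-1)u^{p-2}|\nabla u|^2$ for positive harmonic $u$ \cite[Chapter~IV]{Stein}, with a telescoping sum as in martingale inequalities \cite{Pisier}. No result of these works is assumed in the proofs.
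\end{remark}

Section~\ref{sec:prelim} fixes notation and recalls Nikol'skii's inequality. Section~\ref{sec:block} represents a band-limited function as a network. Sections~\ref{sec:forward} and~\ref{sec:converse} prove Theorems~\ref{thm:forward} and~\ref{thm:converse}, and Section~\ref{sec:conclusion} contains closing comments.

We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $d,k,c,\Omega$, the indices, and fixed auxiliary functions. Function spaces are real, and $\|\cdot\|_p$ is the $L^p$ quasi-norm on the whole space.

\section{Preliminaries}\label{sec:prelim}

\subsection{Besov spaces}
Our Fourier transform is $\widehat g(\xi)=\int g(x)e^{-\ii x\cdot\xi}\dd x$. Fix a radial function $\varphi_0\in C_c^\infty(\R^d)$ with $0\le\varphi_0\le1$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Set
\[
K:=\varphi_0^\vee,\qquad
\varphi(\xi):=\varphi_0(\xi)-\varphi_0(2\xi),\qquad
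\varphi_j(\xi):=\varphi(2^{-j}\xi)\quad(j\ge1).
\]
Then $\varphi\ge0$, and
\begin{equation}\label{eq:phi}
\varphi(\xi)=1\ \text{ if }|\xi|=1,\qquad
\varphi(\xi)=0\ \text{ unless }\tfrac12<|\xi|<2.
\end{equation}
The blocks $\Delta_jF:=\varphi_j^\vee*F$ of $F\in\mathcal S'(\R^d)$ satisfy $F=\sum_{j\ge0}\Delta_jF$ in $\mathcal S'(\R^d)$. As in \cite{Triebel,LiWang}, the Besov quasi-norms are
\[
\|F\|_{B^s_{p,q}(\R^d)}:=\bigl\|(2^{js}\|\Delta_jF\|_p)_{j\ge0}\bigr\|_{\ell^q},
\qquad
\|f\|_{B^s_{p,q}(\Omega)}:=\inf_{F|_\Omega=f}\|F\|_{B^s_{p,q}(\R^d)}.
\]
We abbreviate $s_0:=k+d/p$ and $m:=k+1$.

\subsection{Nikol'skii's inequality}
The next inequality is classical \cite[Chapter~1]{Triebel}. We include the usual proof.

\begin{lemma}\label{lem:nikolskii}
Let $0<p\le1$ and $\lambda\ge1$. If $g\in\mathcal S'(\R^d)$ and $\supp\widehat g\subset\{|\xi|\le\lambda\}$, then
\[
\|g\|_1\lesssim\lambda^{d/p-d}\|g\|_p.
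\]
\end{lemma}

\begin{proof}
For $0<\varepsilon<1/2$, let $g_\varepsilon(x):=g(x)K(\varepsilon x)/K(0)$, so that $|g_\varepsilon|\le|g|$. The Fourier transform of $g_\varepsilon$ is smooth and supported in $\{|\xi|\le2\lambda\}$. Hence $g_\varepsilon$ is a Schwartz function, and $\|g_\varepsilon\|_\infty\le\|\widehat{g_\varepsilon}\|_1\lesssim\lambda^d\|g_\varepsilon\|_1$. Therefore
\[
\|g_\varepsilon\|_1\le\|g_\varepsilon\|_\infty^{1-p}\|g\|_p^p
\lesssim(\lambda^d\|g_\varepsilon\|_1)^{1-p}\|g\|_p^p.
\]
Solve for $\|g_\varepsilon\|_1$ and apply Fatou's lemma as $\varepsilon\to0$.
\end{proof}

\section{Ridge representation of one Littlewood--Paley block}\label{sec:block}

We first represent a ridge function as a network, and then write a band-limited function as an average of ridge functions. Fix $\theta\in C_c^\infty(-c,c)$ with $\theta(t)=1$ for $|t|\le\sup_{x\in\Omega}|x|$, and define
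\[
Tu:=\frac1{k!}(\theta u)^{(m)}.
\]

\begin{lemma}\label{lem:ridge}
If $u\in W^{m,1}(-c,c)$, then $\|Tu\|_{L^1(-c,c)}\lesssim\|u\|_{W^{m,1}(-c,c)}$ and
\[
u(\omega\cdot x)=\int_{-c}^c\sigma_k(\omega\cdot x-b)\,Tu(b)\dd b,
\qquad x\in\Omega,\quad\omega\in\Sph^{d-1}.
\]
\end{lemma}

\begin{proof}
The bound is Leibniz's rule. The identity is Taylor's formula with integral remainder for $\theta u$ at $-c$, where the Taylor polynomial is zero.
\end{proof}

Let $\mathrm d\omega$ be surface measure on $\Sph^{d-1}$, or counting measure if $d=1$. We identify $a\in L^1(\Theta)$ with the measure $a\dd\omega\dd b$.

\begin{lemma}\label{lem:block}
Let $\lambda\ge1$, and let $g\in L^1(\R^d)$ satisfy $\supp\widehat g\subset\{|\xi|\le\lambda\}$. Then $g=\mathcal Na$ on $\Omega$ for some $a$ with
\[
\|a\|_{L^1(\Theta)}\lesssim\lambda^{k+d}\|g\|_1.
\]
\end{lemma}

\begin{proof}
In polar coordinates, the definition $K=\varphi_0^\vee$ reads
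\begin{equation}\label{eq:plane}
K(x)=\int_{\Sph^{d-1}}h(\omega\cdot x)\dd\omega,
\qquad
h(t):=\frac1{2(2\pi)^d}\int_\R|r|^{d-1}\varphi_0(re_1)e^{\ii rt}\dd r.
\end{equation}
The profile $h$ is real and smooth. For every integer $\ell\ge0$, the function $r^\ell|r|^{d-1}\varphi_0(re_1)$ is continuous, compactly supported, and smooth on each of $(-\infty,0]$ and $[0,\infty)$. Two integrations by parts give $h^{(\ell)}(t)=O(t^{-2})$ as $|t|\to\infty$. Thus every $h^{(\ell)}$ is bounded and integrable.

Since $\widehat g=\varphi_0(\cdot/\lambda)\widehat g$, we have $g=g*\lambda^dK(\lambda\,\cdot)$. By \eqref{eq:plane} and Fubini's theorem,
\[
g(x)=\int_{\Sph^{d-1}}g_\omega(\omega\cdot x)\dd\omega,
\qquad
g_\omega(t):=\lambda^d\int_{\R^d}g(y)\,h\bigl(\lambda(t-\omega\cdot y)\bigr)\dd y.
\]
Differentiation under the integral sign shows that $g_\omega^{(\ell)}(t)$ is continuous in $(\omega,t)$ and that
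\[
\|g_\omega^{(\ell)}\|_1\le\lambda^{d+\ell-1}\|h^{(\ell)}\|_1\|g\|_1
\lesssim\lambda^{k+d}\|g\|_1,\qquad0\le\ell\le m.
\]
By Lemma~\ref{lem:ridge}, the density $a(\omega,b):=Tg_\omega(b)$ has the required properties.
\end{proof}

\section{Forward embedding and sharpness}\label{sec:forward}

It remains to add the densities of the blocks.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:forward}]
Let $F\in B^s_{p,q}(\R^d)$ extend $f$. Lemmas~\ref{lem:nikolskii} and~\ref{lem:block}, with $\lambda=2^{j+1}$, provide densities $a_j$ such that $\Delta_jF=\mathcal Na_j$ on $\Omega$ and
\[
\sum_{j\ge0}\|a_j\|_{L^1(\Theta)}
\lesssim\sum_{j\ge0}2^{js_0}\|\Delta_jF\|_p
\lesssim\|F\|_{B^s_{p,q}(\R^d)}.
\]
The last step uses a geometric series if $s>s_0$, and $\ell^q\hookrightarrow\ell^1$ if $s=s_0$ and $q\le1$. Thus $a:=\sum_ja_j$ converges in $L^1(\Theta)$. The dictionary is uniformly bounded on $\Omega$, so $\sum_j\Delta_jF$ converges to $\mathcal Na$ uniformly on $\Omega$. The same series converges to $F$ in $\mathcal S'(\R^d)$, whence $f=\mathcal Na$ on $\Omega$. Take the infimum over $F$.
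\end{proof}

\subsection{Sharpness of the forward embedding}
We use only the fact that networks have bounded derivatives of order $k$. The weak derivative $\partial_1^k$ of each element of $\mathbb D$ is bounded by $k!$, so Fubini's theorem gives
\begin{equation}\label{eq:bounded}
\|\partial_1^kf\|_{L^\infty(\Omega)}\le k!\,\|f\|_{\LD}.
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:forward}]
Let $\psi:=\partial_1^k\varphi^\vee$, and note that $|\partial_1^k\psi(0)|=(2\pi)^{-d}\int\xi_1^{2k}\varphi(\xi)\dd\xi>0$. Fix $x_0\in\Omega$ and set
\[
f_N(x):=\sum_{n=2}^N\frac{2^{-nk}}{n}\,\psi\bigl(2^n(x-x_0)\bigr).
\]
Then $\partial_1^kf_N(x_0)=\partial_1^k\psi(0)\sum_{n=2}^N1/n$, so $\|f_N\|_{\LD}\to\infty$ by \eqref{eq:bounded}.

By \eqref{eq:phi}, the operator $\Delta_j$ annihilates the $n$th term unless $|n-j|\le1$. In that case it replaces $\psi$ by $(\varphi(2^{n-j}\cdot)\widehat\psi)^\vee$, which is one of three fixed Schwartz functions. Hence, uniformly in $N$,
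\[
2^{js}\|\Delta_jf_N\|_p\lesssim\frac{2^{j(s-s_0)}}{j+1},\qquad j\ge0.
\]
If \eqref{eq:range} fails, the right side belongs to $\ell^q$. The sequence $f_N$ is then bounded in $B^s_{p,q}(\Omega)$, and there is no embedding.
\end{proof}

\section{Converse embedding and sharpness}\label{sec:converse}

For $p<1$, averaging a positive function $u$ increases $\int u^p$. The next proof shows that the increase at scale $2^{-j}$ controls the square of the block at that scale. The increases then telescope.

\begin{lemma}\label{lem:measure}
Let $0<p<1$, let $W$ be a real function with $\widehat W\in C_c^\infty(\R^d\setminus\{0\})$, and put $W_j:=2^{jd}W(2^j\cdot)$. Every finite signed measure $\nu$ supported in $\{|x|\le c\}$ satisfies
\[
\sum_{j\ge1}\|W_j*\nu\|_p^2\lesssim\|\nu\|_{\TV}^2.
\]
\end{lemma}

\begin{proof}
By the Jordan decomposition and homogeneity, we may assume that $\nu$ is a probability measure. Write $w_j:=W_j*\nu$.

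\textbf{Step 1: The case $p>d/(d+1)$.}
Let $P(x)=C_d(1+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, so that $\widehat P(\xi)=e^{-|\xi|}$. Define $V$ by $\widehat V(\xi):=e^{|\xi|}\widehat W(\xi)$. It is a real Schwartz function with integral zero. After multiplying $W$ by a positive constant, we may assume $|V|\le P$. Let $P_j$ and $V_j$ be scaled in the same way as $W_j$. Then $P_j\pm V_j$ are probability densities, and taking Fourier transforms shows that $P_j*P_j=P_{j-1}$ and $V_j*P_j=W_j$.

Set $u_j:=P_j*\nu>0$ and $A_j:=\int u_j^p$. Since $u_0(x)\lesssim(1+|x|)^{-d-1}$, we have $A_0\lesssim1$. For $j\ge1$,
\[
u_{j-1}\pm w_j=(P_j\pm V_j)*u_j\ge0.
\]
In particular $|w_j|\le u_{j-1}$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int(u_{j-1}\pm w_j)^p\ge\int(P_j\pm V_j)*(u_j^p)=A_j.
\end{equation}
The binomial coefficients $\binom p{2n}$ are negative for $n\ge1$. Thus, with $\kappa:=p(1-p)/2$,
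\[
\tfrac12\bigl[(1+t)^p+(1-t)^p\bigr]\le1-\kappa t^2,\qquad|t|\le1.
\]
Average \eqref{eq:jensen} over the two signs and use this inequality with $t=w_j/u_{j-1}$. The result is
\[
A_j+\kappa\int u_{j-1}^{p-2}w_j^2\le A_{j-1}.
\]
So $A_j$ is nonincreasing, and H\"older's inequality with exponents $2/(2-p)$ and $2/p$ yields
\[
\|w_j\|_p^2\le A_{j-1}^{2/p-1}\int u_{j-1}^{p-2}w_j^2
\le\kappa^{-1}A_0^{2/p-1}(A_{j-1}-A_j).
\]
Summing over $j$ gives $\sum_{j\ge1}\|w_j\|_p^2\le\kappa^{-1}A_0^{2/p}\lesssim1$.

\textbf{Step 2: The case $p\le d/(d+1)$.}
Fix $r\in(d/(d+1),1)$ and $M:=1+d/p$. On $\{|x|>2c\}$, the decay of $W$ gives $|w_j(x)|\lesssim2^{jd}(2^j|x|)^{-M}\le2^{-j}|x|^{-M}$. Together with H\"older's inequality on $\{|x|\le2c\}$, this yields $\|w_j\|_p\lesssim\|w_j\|_r+2^{-j}$. Now apply Step~1 with exponent $r$.
\end{proof}

\subsection{Proof of the embedding}
As in \cite{LiWang}, we cut off a network and observe that its derivatives of order $m$ are measures.

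\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:converse}]
Let $f=\mathcal N\mu$ on $\Omega$. Fix a smooth function $\chi$ supported in $\{|x|\le c\}$ and equal to $1$ on $\Omega$, and set $F:=\chi\,\mathcal N\mu$. Since $|F|\lesssim\|\mu\|_{\TV}\mathbf 1_{\{|x|\le c\}}$ and $K$ is a Schwartz function, $\|\Delta_0F\|_p\lesssim\|\mu\|_{\TV}$.

Fix $1\le\ell\le d$. On any line parallel to $e_\ell$, the function $\chi(x)\sigma_k(\omega\cdot x-b)$ is of class $C^{k-1}$. Away from at most one point it is smooth, with uniformly bounded derivatives up to order $m$. Its $m$th distributional derivative along the line is therefore a bounded function plus at most one point mass of bounded weight, all supported in $\{|x|\le c\}$. Integrating over the lines and then against $\mu$, we obtain
\[
\Bigl|\int F\,\partial_\ell^m\zeta\dd x\Bigr|\lesssim\|\mu\|_{\TV}\|\zeta\|_\infty,
\qquad\zeta\in C_c^\infty(\R^d).
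\]
Thus $\nu_\ell:=\partial_\ell^mF$ is a measure supported in $\{|x|\le c\}$ with $\|\nu_\ell\|_{\TV}\lesssim\|\mu\|_{\TV}$.

Define real functions $W^1,\dots,W^d$ by
\[
\widehat{W^\ell}(\xi):=\frac{(-\ii\xi_\ell)^m\varphi(\xi)}{\xi_1^{2m}+\dots+\xi_d^{2m}}.
\]
Then $\sum_\ell(\ii\xi_\ell)^m\widehat{W^\ell}=\varphi$, and so $2^{jm}\Delta_jF=\sum_\ell W^\ell_j*\nu_\ell$ for $j\ge1$. Lemma~\ref{lem:measure} now gives $\|F\|_{B^m_{p,2}(\R^d)}\lesssim\|\mu\|_{\TV}$. Since $F$ extends $f$, it remains to take the infimum over $\mu$.
\end{proof}

\subsection{Sharpness of both indices}
We compute the blocks of a lacunary series exactly. Inside $\Omega$, changing the extension alters them only by a rapidly decreasing error.

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:converse}]
The sequence $\gamma_j:=j^{-1/2}/\log(j+1)$, $j\ge1$, belongs to $\ell^2$ but to no $\ell^q$ with $q<2$. Set
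\[
H(x):=\sum_{j\ge1}\gamma_j2^{-jm}\cos(2^jx_1).
\]
By Parseval's identity, $H$ has $m$ locally square-integrable derivatives as a function of $x_1$. Lemma~\ref{lem:ridge} with $\omega=e_1$ shows that $H|_\Omega\in\LD$. By \eqref{eq:phi},
\[
2^{jm}\Delta_jH(x)=\gamma_j\cos(2^jx_1),\qquad j\ge1.
\]

Let $F\in\mathcal S'(\R^d)$ be any extension of $H|_\Omega$. Choose a ball $U=B(x_0,\delta)$ with $B(x_0,3\delta)\subset\Omega$, and a smooth function $\rho$ that vanishes near $0$ and equals $1$ for $|x|\ge\delta$. Since $F-H$ vanishes on $\Omega$,
\[
\Delta_j(F-H)=(\rho\varphi_j^\vee)*(F-H)\quad\text{on }U.
\]
Because $\varphi_j^\vee=2^{jd}\varphi^\vee(2^j\cdot)$ and $\rho$ vanishes near $0$, each Schwartz seminorm of $\rho\varphi_j^\vee$ is $O(2^{-jM})$ for every $M$. As $F-H$ is tempered and $U$ is bounded, it follows that
\[
2^{jm}\Delta_jF(x)=\gamma_j\cos(2^jx_1)+O(2^{-j})\quad\text{uniformly on }U,
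\]
with a constant depending on $F$. Now $2^{-j}=o(\gamma_j)$, and
\[
\int_U|\cos(2^jx_1)|^p\dd x\ge\int_U\cos^2(2^jx_1)\dd x\longrightarrow\frac{|U|}2.
\]
Hence $2^{js}\|\Delta_jF\|_p\gtrsim2^{j(s-m)}\gamma_j$ for all large $j$. The right side is unbounded if $s>m$, and is not in $\ell^q$ if $s=m$ and $q<2$. In either case no extension of $H|_\Omega$ belongs to $B^s_{p,q}(\R^d)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The critical index $k+d/p$ is the sum of two scaling exponents: $k+d$ for the ridge representation of a reproducing kernel, and $d/p-d$ for Nikol'skii's inequality. The representing measure constructed in Section~\ref{sec:forward} has an integrable density, given by an explicit linear formula in the Besov extension. In the converse direction, the fine index $2$ comes from the quadratic term in the expansion of $(1+t)^p$. With Besov spaces defined by restriction, neither argument uses any regularity of $\partial\Omega$.

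\end{document}
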